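\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Km}{\mathcal{K}}
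\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Smoothness of spherical varieties in positive characteristic]
{A combinatorial smoothness criterion for spherical varieties
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a combinatorial criterion for the smoothness of an arbitrary
spherical variety over an algebraically closed field of any characteristic
other than $2$ and $3$, and we show that it fails in these two
characteristics. Stabilizers may be non-reduced, and no lifting to
characteristic zero or Frobenius splitting is assumed. The earlier criteria
of Brion, of Camus and Gagliardi, and of Gagliardi, Hofscheier, and Pearson
require characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

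Let $k$ be an algebraically closed field of characteristic $p \ge 0$, let
$G$ be a connected reductive group over $k$, and let $B = TU$ be a Borel
subgroup with maximal torus $T$ and unipotent radical $U$. A normal
$G$-variety $X$ is \emph{spherical} if it has an open $B$-orbit $Bx_0$.
It is then an \emph{embedding} of the homogeneous space $Gx_0 = G/H$,
where the subgroup scheme $H$ need not be reduced. Every spherical variety
is covered by open \emph{simple} embeddings, i.e.~embeddings with only one
closed orbit, so that it suffices to decide smoothness for these.

The Luna-Vust theory is available in every characteristic
(see~\cite{Kn91} and \cite[Chapter~3]{Ti11}). Let $K \coloneqq k(G/H)$,
let $\Mm$ be the lattice of weights $\lambda$ of $B$-eigenvectors
$f_\lambda \in K$, and let $\Nm \coloneqq \Hom(\Mm,\Z)$. A valuation $v$ of
$K$ yields the linear form $\lambda \mapsto v(f_\lambda)$. In this way, each
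$B$-invariant prime divisor $D$ yields an element $\rho(D) \in \Nm$, and the
$G$-invariant $\Q$-valued valuations are identified with a full-dimensional
polyhedral cone $\Vm \subseteq \Nm_\Q$. The $B$-invariant prime divisors of
$G/H$, and their closures, are the \emph{colors}.

A simple embedding $X$ with closed orbit $Y$ is determined by its
\emph{colored cone} $(\Cm,\Fm)$. Here $\Fm$ consists of the colors containing
$Y$, and $\Cm$ is spanned by the $\rho(D)$ for all $B$-invariant prime
divisors $D \supseteq Y$. The $G$-invariant prime divisors of $X$ correspond
to the extremal rays of $\Cm$ which miss $\rho(\Fm)$, and $v \in \Vm$ has
center $Y$ exactly when it lies in the relative interior $\Cm^\circ$.

Let $S \subseteq R^+$ be the simple and the positive roots, and let
$R^+_{S'}$ be the set of positive roots supported on $S' \subseteq S$.
We write $S_\Fm$ for the set of $\alpha \in S$ whose minimal parabolic
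subgroup $P_\alpha$ preserves every color outside $\Fm$, and we set
$S^p \coloneqq S_\emptyset$. By \cite[Section~6]{Kn91}, we have
$\dim G/H = \operatorname{rank}\Mm + |R^+ \setminus R^+_{S^p}|$, and the
codimension of $Y$ is
\begin{align*}
c \coloneqq \dim \Cm + |R^+_{S_\Fm} \setminus R^+_{S^p}|.
\end{align*}

In characteristic zero, several smoothness criteria are known. The first
general one is due to Brion \cite{Br91}. Gagliardi \cite{Ga15}, extending
work of Camus \cite{Ca01}, compares the localization at $S_\Fm$ with a list
of $42$ families of multiplicity-free spaces. Gagliardi, Hofscheier, and
Pearson \cite{GHP25, GHP26} have replaced the list by a linear program, as
conjectured in \cite{GH17}. Their proof relates this program to log canonical
pairs and applies the characterization of toric varieties in \cite{BMSZ}.

These results use the local structure theorem, whose usual form is false in
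positive characteristic. Tange \cite{Tg18} has studied classes of homogeneous
spaces for whose toroidal embeddings it persists, and Knop \cite{Kn14} has
introduced spherical systems in characteristic $p$, but we know of no general
smoothness criterion. Example~\ref{ex:twist} shows that the criterion of
\cite{Ga15} does not carry over, however large $p$ is.

Our criterion involves one integer for each color. For $\alpha \in S$ let
$\varepsilon_\alpha\colon U \to \GG_a$ be the quotient by the unipotent
radical $U^\alpha$ of $P_\alpha$. For $\alpha \notin S^p$ let $q_\alpha$ be
the order of the group scheme $\varepsilon_\alpha(U_{x_0})$, where $U_{x_0}$
is the stabilizer scheme. For $\beta \in R^+ \setminus R^+_{S^p}$ let
$q_\beta$ be the minimum of the $q_\alpha$ with $\alpha \notin S^p$ in the
support of $\beta$, and set
\begin{align*}
\kappa \coloneqq \sum_{\beta \in R^+ \setminus R^+_{S^p}} q_\beta\, \beta.
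\end{align*}

\begin{prop}
\label{pr:form}
Let $p \ne 2,3$. Then the $q_\alpha$ are finite, and up to a scalar there is
exactly one nonzero rational differential form $\Omega$ of top degree on
$G/H$ which is a $B$-eigenvector of weight $-\kappa$. It has a simple pole
along every $G$-invariant prime divisor of every embedding of $G/H$.
\end{prop}

\begin{definition}
For a color $D$ we set $m_D \coloneqq -\ord_D(\Omega)$.
\end{definition}

Like $\rho(D)$, the integer $m_D$ depends only on $G/H$. For $p = 0$ we have
$q_\beta = 1$, Proposition~\ref{pr:form} is known, and the $m_D$ are the
positive coefficients of Brion's anticanonical divisor
(see~\cite[Section~4]{Br97} and \cite{GH15}). For $p>0$ they can be negative.

\begin{theorem}
\label{th}
Let $p \ne 2,3$, and let $G/H \hookrightarrow X$ be a simple spherical
embedding with colored cone $(\Cm,\Fm)$. The following two conditions together
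are necessary and sufficient for $X$ to be smooth.
\begin{enumerate}
\item The primitive generators $u_1,\dots,u_l$ of $\Cm$ extend to a
$\Z$-basis of $\Nm$, and $\rho$ maps $\Fm$ injectively into
$\{u_1,\dots,u_l\}$.
\item Set $m_i \coloneqq m_D$ if $u_i = \rho(D)$ with $D \in \Fm$, and
$m_i \coloneqq 1$ otherwise. Then the lexicographically smallest point $a$ of
the polyhedron
\begin{align*}
\Pi \coloneqq \{a \in \Q^l : a_1,\dots,a_l \ge 1,\
a_1u_1+\dots+a_lu_l \in \Vm\}
\end{align*}
satisfies $m_1a_1+\dots+m_la_l > c-1$.
\end{enumerate}
If $X$ is smooth, this sum is equal to $c$.
\end{theorem}

The numbering of the $u_i$ is arbitrary. If $\Fm = \emptyset$, then
$a = (1,\dots,1)$ and $c = l$, so that (2) follows from (1).
The range of characteristics is optimal: for $p=2$ there is a smooth embedding
violating (1), and for $p=3$ there is a singular embedding with
$\Fm = \emptyset$ satisfying (1).

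Following an idea of \cite{GHP25}, we interpret the numerical condition in
terms of discrepancies. We then apply the next result, in which no group acts
and $p$ is arbitrary. Let $Y$ be an irreducible closed subvariety of a normal
variety $X$, with maximal ideal $\mm \subseteq \Om_{X,Y}$. The \emph{Rees
valuations} of $\mm$ are the valuations $\ord_E$ of the prime divisors $E$ with
image $Y$ in the normalized blow-up of $Y$. If a form $\omega$ generates the
canonical sheaf at the generic point of $Y$, the \emph{log discrepancy} of
$v = s\ord_E$ with $s>0$ is $A_X(v) \coloneqq s(1+\ord_E\omega)$.

\begin{theorem}
\label{th:rees}
Let $X$ be a normal variety over $k$, and let $Y \subseteq X$ be an irreducible
closed subvariety of codimension $c \ge 1$ at whose generic point $K_X$ is
Cartier. If $A_X(v) > (c-1)\,v(\mm)$ for one Rees valuation $v$ of $\mm$, then
$\Om_{X,Y}$ is regular.
\end{theorem}

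Takagi and Watanabe \cite{TW04} obtain regularity when the $F$-pure threshold
of $\mm$ exceeds $c-1$. That hypothesis is stronger, and it is not a condition
on valuations.

Section~\ref{sec:ex} contains the examples. Proposition~\ref{pr:form} is proved
in Section~\ref{sec:val}, Theorem~\ref{th:rees} in Section~\ref{sec:rees}, and
Theorem~\ref{th} in Section~\ref{sec:proof}.

\section{Examples in positive characteristic}
\label{sec:ex}

\begin{example}
\label{ex:twist}
Let $p \ge 5$ and $e \ge 1$, and consider
\begin{align*}
X \coloneqq \{(x,y,z) \in \A^2 \times (\A^2\setminus\{0\}) \times \A^1 :
z^e = x_2^py_1 - x_1^py_2\}.
\end{align*}
Let $\SL_2$ act naturally on $x$ and through the Frobenius morphism on $y$,
and let $(s,s') \in \GG_m^2$ act by $(s^ex, s'^ey, s^ps'z)$. Then $X$ is a
simple spherical variety with open $B$-orbit $\{x_1y_1z \ne 0\}$ and closed
orbit $Y = \{x=z=0\}$, so that $c=2$. The weights of $x_1, z, y_1$ form a basis
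of $\Mm$. Condition (1) holds, with $u_1$ and $u_2$ coming from the color
$\{x_1=0\}$ and the invariant divisor $\{z=0\}$. As $S_\Fm$ is empty, the
further conditions of \cite[Theorem~1.2]{Ga15} are vacuous. Nevertheless, $X$
is singular for $e \ge 2$.

Here $\Vm$ is given by $e\,v(z) \ge p\,v(x_1)+v(y_1)$, the stabilizer
$U_{x_0}$ is trivial, and
\begin{align*}
\Omega = \frac{dx_1}{x_1}\wedge\frac{dy_1}{y_1}\wedge\frac{dz}{z}\wedge
d\Bigl(\frac{x_2}{x_1}\Bigr)
= \frac{x_1^{p-2}}{y_1z}\cdot
\frac{dx_1\wedge dy_1\wedge dz\wedge dx_2}{x_1^p}.
\end{align*}
The last factor generates the canonical sheaf. Hence $(m_1,m_2) = (2-p,1)$ and
$a = (1,\max\{1,p/e\})$. Condition (2) reads $2-p+\max\{1,p/e\} > 1$, which
holds exactly for $e=1$.
\end{example}

\begin{example}
\label{ex:two}
Let $p=2$ and $G = \SL_2$. We write the elements of $\mathfrak{sl}_2$ as
$\left(\begin{smallmatrix} z&x\\y&z\end{smallmatrix}\right)$ and consider the
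smooth surface $X \coloneqq \{z^2+xy \ne 0\} \subseteq \PP(\mathfrak{sl}_2)$.
It is a simple spherical variety whose closed orbit is the class of the
identity matrix. This point lies on the color $D = \{y=0\}$. The lattice $\Mm$
is generated by the weight of $y^2/(z^2+xy)$, so that $\rho(D)$ is not
primitive. Thus (1) fails.
\end{example}

\begin{example}
\label{ex:three}
Let $p=3$ and $G = \SL_3$, with opposite Borel subgroup $B^- = TU^-$ and simple
root vectors $e_1,e_2$. The roots $\alpha_1,\alpha_2$ agree on the Lie algebra
of $T$, and $(e_1+e_2)^3=0$. Therefore
$\mathfrak{h} \coloneqq \mathfrak{b}^- \oplus k(e_1+e_2)$ is a restricted
subalgebra of $\mathfrak{g}$ normalized by $U^-$. Let $H$ be the product of
$U^-$ and the subgroup scheme of height one with Lie algebra $\mathfrak{h}$.
As $H/U^-$ has length $3^3 < 3^5$, the Frobenius kernel of $G$ is not contained
in $H$, i.e.~$\mathfrak{g}$ acts nontrivially on $G/H$.

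The map $G/U^- \to G/H$ is purely inseparable, so that $\Vm = \Nm_\Q$ has
dimension $2$. Choose a cone $\Cm$ spanned by a basis of $\Nm$ on which
$\alpha_1-\alpha_2$ takes both signs, and let $X$ correspond to
$(\Cm,\emptyset)$. It receives a morphism from the embedding
$G \times^{B^-} \overline{T}$ of $G/U^-$ with the same cone. Hence the base
point $eH$ has the same limit $y \in Y$ under all cocharacters
$\tau \in -\Cm^\circ$. The stabilizer of $\tau(s)H$ in $\mathfrak{g}$ contains
$\mathfrak{b}^-$ and
$s^{\langle\tau,\alpha_1\rangle}e_1+s^{\langle\tau,\alpha_2\rangle}e_2$.
Passing to limits, we find $\mathfrak{b}^-$, $e_1$, and $e_2$ in the stabilizer
of $y$, so that $\mathfrak{g}$ acts trivially on $Y$.

Suppose that $X$ is smooth. Every two-dimensional representation of
$\mathfrak{g}$ is trivial, hence $\mathfrak{g}$ acts trivially on the conormal
bundle of $Y$ and maps $\mm^j$ into $\mm^{j+1}$ for all $j \ge 0$. From
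$\mathfrak{g} = [\mathfrak{g},\mathfrak{g}]$ it follows that $\mathfrak{g}$
acts trivially on $X$, a contradiction.
\end{example}

\section{Invariant valuations and differential forms}
\label{sec:val}

In this section, an eigenvector is a $B$-eigenvector, and for $p=0$ a
``power of $p$'' means $1$. Let $X \ne G/H$ be a simple embedding with closed
orbit $Y$. We use two facts from \cite[Section~1]{Kn91}. First, there are a
$G$-linearized line bundle $\Lm$ on $X$ and an eigenvector
$\sigma \in H^0(X,\Lm)$ such that $X_0 \coloneqq \{\sigma \ne 0\}$ is affine
and meets $Y$. Second, if $f$ is an eigenvector in the coordinate ring of a
closed $G$-subvariety of an affine $G$-variety, then $f^q$ extends to an
eigenvector on the whole variety for some power $q$ of $p$.

A valuation $v \in \Vm\cap\Cm^\circ$ is evaluated on sections of line bundles
by means of a trivialization at the generic point of $Y$. We write $\ini_v(s)$
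for the class of $s$ modulo sections of larger value.

\begin{lemma}
\label{le:power}
Let $v \in \Vm\cap\Cm^\circ$, let $\Em$ be a $G$-linearized line bundle on $X$,
and let $s \in H^0(X_0,\Em)$ be such that $\ini_v(s)$ is an eigenvector. Then
there are a power $q$ of $p$ and an eigenvector $s' \in H^0(X_0,\Em^q)$ with
$\ini_v(s') = \ini_v(s)^q$.
\end{lemma}
\begin{proof}
After multiplying by a power of $\sigma$, we may assume that $s$ is a global
section. Let $W$ be the $G$-module generated by $s$, so that $v \ge v(s)$ on
$W$. Taking classes modulo sections of value larger than $jv(s)$ in degree $j$
defines a $G$-homomorphism from $\Sym W$ onto an integral domain. By the second
fact, some $\ini_v(s)^q$ is the image of an eigenvector in $\Sym^q W$, and we
let $s'$ be the corresponding section.
\end{proof}

Our first aim is to remove the exponent $q$ for functions. We assume $p>0$
until Lemma~\ref{le:lattice} is proved, and we set $n \coloneqq \dim G/H$ and
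$r \coloneqq \operatorname{rank}\Mm$.

\subsection*{Flags}
Let $0 \ne v \in \Vm$. The embedding with colored cone
$(\Q_{\ge0}v,\emptyset)$ is smooth and consists of $Z_0 \coloneqq G/H$ and a
spherical orbit $Z_1$ of codimension one. Let $I \subseteq k[X_0]$ be the ideal
of $Z_1$. We apply Lemma~\ref{le:power} to the eigenvectors in $k[X_0]/I$ and
in $I/I^2$. It shows that the index of $\Mm\cap v^\perp$ in the weight lattice
of $Z_1$ and the index of $\langle\rho(Z_1),\Mm\rangle$ in $\Z$ are powers of
$p$. In particular, $Z_1$ has rank $r-1$. Repeating the construction, we obtain
a \emph{flag} $Z_0,Z_1,\dots,Z_r$. The last member has rank zero and is
therefore complete. Thus $Z_r = Gy = G/Q$ for a subgroup scheme
$Q \supseteq B^-$, and $Uy$ is open in $Z_r$.

Let $\Lm_i$ be the conormal bundle of $Z_i$ in $Z_{i-1}\cup Z_i$. We extend it
to a $G$-linearized line bundle on $Z_i \cup Z_{i+1}$, restrict it to
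$Z_{i+1}$, and continue in this way down to $Z_r$. Taking orders of vanishing
and leading terms successively, we attach to $f \in K^*$ a vector
$\nu(f) = (\gamma_1,\dots,\gamma_r)$ and a nonzero rational section $\ini(f)$
of $\bigotimes_i \Lm_i^{\gamma_i}$ on $Z_r$. Then $\nu$ is a $G$-invariant
valuation onto the lexicographically ordered group $\Z^r$, and $\ini$ is
$G$-equivariant.

Each bundle $\bigotimes_i \Lm_i^{\gamma_i}$ has a $U$-invariant section on
$Uy$, unique up to a scalar. Its weight depends linearly on $\gamma$ and is
equal to $\lambda$ for $\gamma = \nu(f_\lambda)$. As $\Mm$ has rank $r$, taking
this weight identifies $\Z^r$ with an ordered lattice $\Mm' \supseteq \Mm$ of
characters of $T$. By the preceding remarks and induction, $[\Mm':\Mm]$ is a
power of $p$. Denoting the invariant sections by $e^\mu$, we obtain
$\nu(f_\lambda) = \lambda$ and
\begin{align*}
\operatorname{gr}_\nu K = \bigoplus_{\mu\in\Mm'} k(Z_r)\,e^\mu.
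\end{align*}

Let $\theta_\beta\colon \GG_a \to G$ be the root homomorphisms, and let
$\bar q_\beta \in \{1,p,p^2,\dots,\infty\}$ be the order of
$\theta_\beta^{-1}(Q)$ for $\beta \in R^+$. According to \cite{We93, HL93},
the weights of the cotangent space of $G/Q$ at $y$ are the $-\bar q_\beta\beta$
with $\bar q_\beta<\infty$, and for $p \ge 5$ we have
\begin{align}
\label{eq:wenzel}
\bar q_\beta = \min\{\bar q_\alpha : \text{$\alpha \in S$ lies in the support
of $\beta$}\}.
\end{align}
As a rational function on $G$, the section $e^\mu$ is left $U$-invariant, right
$U^-$-invariant, and restricts to a multiple of the character $-\mu$ on $T$.
A computation in $\SL_2$ gives
$\theta_{-\beta}(1)\theta_\beta(a) \in U\beta^\vee(1+a)^{-1}U^-$, and hence
\begin{align}
\label{eq:cocycle}
\frac{\theta_{-\beta}(-1)\cdot e^\mu}{e^\mu}\bigl(\theta_\beta(a)y\bigr)
= (1+a)^{\langle\beta^\vee,\mu\rangle}.
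\end{align}
For finite $\bar q_\beta$, the left-hand side is a rational function of
$a^{\bar q_\beta}$. Therefore
\begin{align}
\label{eq:div}
\langle\beta^\vee,\Mm'\rangle \subseteq \bar q_\beta\Z.
\end{align}

\subsection*{Initial terms of differential forms}
Let $\mu_1,\dots,\mu_r \in \Mm'$ be the standard basis of $\Z^r$. Choose
$w_1,\dots,w_n \in K$ such that $\ini(w_i) = e^{\mu_i}$ for $i \le r$ and the
remaining $\ini(w_i)$ form a separating transcendence basis of $k(Z_r)$. The
initial terms of the $p^n$ monomials $w^j$ with $0 \le j_i < p$ are linearly
independent over the $p$-th powers in $\operatorname{gr}_\nu K$. As
$[K:K^p]=p^n$, every $f \in K$ can be written as $\sum_j g_j^pw^j$, and we have
\begin{align}
\label{eq:pbasis}
\nu(f) = \min_j \nu(g_j^pw^j), \qquad
df = \sum_j g_j^pw^j \sum_i j_i \dlog w_i.
\end{align}

We expand a rational differential form $\omega \ne 0$ in exterior products of
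the $\dlog w_i$ and let $\nu(\omega)$ be the least value of a coefficient.
Keeping the initial terms of the coefficients of this value and replacing $w_i$
with $\ini(w_i)$, we obtain a nonzero form $\ini(\omega)$ on
$\operatorname{gr}_\nu K$. By \eqref{eq:pbasis}, we have $\nu(\dlog f) \ge 0$,
and the part of value $0$ of $\dlog f$ is $\dlog\ini(f)$. It follows that
$\nu(\omega)$ and $\ini(\omega)$ do not depend on the $w_i$, so that they are
compatible with the action of $G$. It also follows from \eqref{eq:pbasis} that
$\ini(\omega)$ is closed whenever $\omega$ is.

Finally, $w_1$ is a uniformizer along $Z_1$, and $w_2,\dots,w_n$ restrict to a
$p$-basis of $k(Z_1)$ by the argument just given. Hence for $\omega$ of top
degree the first coordinate of $\nu(\omega)$ is $1+\ord_{Z_1}\omega$.

\begin{lemma}
\label{le:closed}
Let $\omega \ne 0$ be a closed rational $1$-form which is an eigenvector of
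weight $\chi$. Then one of the following holds.
\begin{enumerate}
\item $\nu(\omega) = \chi$ and
$\ini(\omega) = e^\chi\sum_i c_i\dlog e^{\mu_i}$ with $c_i \in k$.
\item $\nu(\omega) = \chi+\bar q_\beta\beta \in p\Mm'$ for some
$\beta \in R^+$ with $\bar q_\beta < \infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\mu \coloneqq \nu(\omega)$ and write
$\ini(\omega) = e^\mu(\eta+\sum_i c_i\dlog e^{\mu_i})$ with a rational
$1$-form $\eta$ and rational functions $c_i$ on $Z_r$. These are $U$-invariant
of weight $\chi-\mu$. Thus the $c_i$ are constant, and $\eta$ is regular on
$Uy$ and determined by its value at $y$. If $\eta=0$, we are in case (1).
Otherwise $\chi-\mu = -\bar q_\beta\beta$ for some $\beta$, and the $c_i$
vanish. Closedness gives $\dlog e^\mu\wedge\eta+d\eta=0$. As $d\eta$ is a form
on $Z_r$, this forces $\dlog e^\mu=0$, i.e.~$\mu \in p\Mm'$.
\end{proof}

\begin{lemma}
\label{le:lattice}
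If $p$ is odd, then $\Mm'=\Mm$.
\end{lemma}
\begin{proof}
Otherwise there is $\lambda \in \Mm'\setminus\Mm$ with $p\lambda \in \Mm$.
A $p$-th root of $f_{p\lambda}$ in $K$ would be an eigenvector of weight
$\lambda$, so that $\omega \coloneqq \dlog f_{p\lambda}$ is nonzero. It is closed
and $B$-invariant. As $\ini(f_{p\lambda})$ is a $p$-th power, we have
$\nu(\omega)>0$. Lemma~\ref{le:closed} yields $\bar q_\beta\beta \in p\Mm'$.
Pairing with $\beta^\vee$ and using \eqref{eq:div}, we see that $p\bar q_\beta$
divides $2\bar q_\beta$, a contradiction.
\end{proof}

\begin{prop}
\label{pr:local}
Let $p \ne 2$, and let $X \ne G/H$ be a simple embedding.
\begin{enumerate}
\item For $v \in \Vm\cap\Cm^\circ$, the number $v(\mm)$ is the least positive
value of $v$ on $\Mm\cap\Cm^\vee$.
\item For a $G$-invariant prime divisor $D$, the vector $\rho(D)$ is primitive.
\item If $X$ is smooth, then condition \textup{(1)} of Theorem~\ref{th} holds.
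\end{enumerate}
\end{prop}
\begin{proof}
Let $v \in \Vm\cap\Cm^\circ$, and let $J \subseteq k[X_0]$ be a nonzero
$B$-invariant ideal. By the Lie-Kolchin theorem, there is $f \in J$ with
$v(f)=v(J)$ such that $\ini_v(f)$ is an eigenvector. We claim that its weight
$\lambda$ lies in $\Mm$ and that $\langle v,\lambda\rangle = v(f)$. For $p=0$
this is Lemma~\ref{le:power}. For $p>0$ we choose a flag starting with $v$.
Then $\ini(f)$ is an eigenvector of weight $\lambda$, so that
$\nu(f) = \lambda \in \Mm' = \Mm$ and $\nu(f) = \nu(f_\lambda)$.

For (1), let $J$ be the ideal of $Y$. Lemma~\ref{le:power} shows that some
$f_{q\lambda}$ is regular on $X_0$, hence $\lambda \in \Mm\cap\Cm^\vee$, and
$\langle v,\lambda\rangle = v(\mm)$. Conversely, every
$\lambda' \in \Mm\cap\Cm^\vee$ with $\langle v,\lambda'\rangle>0$ satisfies
$f_{\lambda'} \in \mm$. Part (2) is (1) for $v = \ord_D$ and the embedding
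with colored cone $(\Q_{\ge0}v,\emptyset)$.

For (3), let $v$ be the order of vanishing along $Y$, and let $J$ be the ideal
of a $B$-invariant prime divisor $D \supseteq Y$. As $J\Om_{X,Y}$ is principal,
it is generated by $f$. Choose $j>0$ such that $\Em \coloneqq \Om_X(-jD)$ is
$G$-linearizable. The inclusion $\Em \subseteq \Om_X$ is $B$-equivariant up to
a character. By Lemma~\ref{le:power} for the section $f^j$ of $\Em$, there is
an eigenvector in $K$ with initial term $\ini_v(f)^{qj}$ which generates
$J^{qj}\Om_{X,Y}$. Its weight is $qj\lambda$, so that $f_\lambda$ has divisor
$D$ near the generic point of $Y$. The weights $\lambda$ obtained for the
various $D \supseteq Y$ are dual to the $\rho(D)$, which proves (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:form}]
We may assume $p \ge 5$. We fix a flag and $\alpha \in S\setminus S^p$, and we
show that $\bar q_\alpha = q_\alpha < \infty$.

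Consider the set of $gB \in P_\alpha/B \cong \PP^1$ with
$g^{-1}x_0 \notin Bx_0$. It is finite and nonempty, and the stabilizer of $x_0$
in $P_\alpha$ acts transitively on its complement. Hence it has one or two
points. A $k$-point $g$ of $U_{x_0}$ has odd order, so that it fixes these
points as well as $eB$. Being unipotent, it acts trivially on $\PP^1$,
i.e.~$\varepsilon_\alpha(g)=0$. Thus $\varepsilon_\alpha(U_{x_0})$ is the
kernel of $a \mapsto a^q$, where $q \coloneqq q_\alpha$ is a power of $p$.

We let $B$ act on $\A^1$, with $T$ acting by the character $q\alpha$ and
$g \in U$ acting by translation by $\varepsilon_\alpha(g)^q$. Then $B_{x_0}$
acts through the diagonalizable group scheme $B_{x_0}/U_{x_0}$ and therefore
has a fixed point. This gives an equivariant map $t\colon Bx_0 \to \A^1$. As a
function, $t$ has $T$-weight $\chi \coloneqq -q\alpha$. Together with the
$f_\lambda$, it defines a map of homogeneous $B$-varieties
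$Bx_0 \to \A^1\times\Hom(\Mm,\GG_m)$. The image of $x_0$ has stabilizer
$\ker(\varepsilon_\alpha^q)B_{x_0} = U^\alpha B_{x_0}$, so that this map is
smooth and its fibers are the $U^\alpha$-orbits. Hence $K^{U^\alpha}$ is
generated by $t$ and the $f_\lambda$, and the forms
$dt,\dlog f_{\mu_1},\dots,\dlog f_{\mu_r}$ are linearly independent over $K$.
We scale the $f_\lambda$ such that $\ini(f_\lambda)=e^\lambda$.

Some $U$-translate of $t$ is $t+1$, so that $\nu(t) \le 0$. If $\nu(t)<0$, then
$\ini(t)$ is $U$-invariant, and thus a multiple of $\ini(f_\chi)$. Subtracting
the corresponding multiple of $f_\chi$ excludes this case and preserves the
properties of $t$. We may therefore assume $\nu(t)=0$. Then $\ini(t)$ restricts
to $a^q$ plus a constant on the curve $\theta_\alpha(a)y$. The
$\ini(t^if_\lambda)$ are linearly independent, so that the residue field of
$K^{U^\alpha}$ is $k(\ini(t))$. As $P_\alpha$ normalizes $U^\alpha$, the
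function $(\theta_{-\alpha}(-1)\cdot f_\lambda)/f_\lambda$ lies in
$K^{U^\alpha}$. Now \eqref{eq:cocycle} gives
\begin{align}
\label{eq:div2}
\langle\alpha^\vee,\Mm\rangle \subseteq q\Z.
\end{align}

The form $dt$ is closed and an eigenvector of weight $\chi$. If it falls under
case (1) of Lemma~\ref{le:closed}, we subtract
$f_\chi\sum_i c_i\dlog f_{\mu_i}$, which is closed because $\ini(dt)$ is. The
difference is nonzero and has value larger than $\chi$. Hence case (2) occurs
in any event, and $\bar q_\beta\beta-q\alpha \in p\Mm$ for some $\beta \in R^+$.
From \eqref{eq:div} and \eqref{eq:div2} we obtain
\begin{align*}
2\bar q_\beta \equiv q\langle\beta^\vee,\alpha\rangle \pmod{p\bar q_\beta},
\qquad
2q \equiv \bar q_\beta\langle\alpha^\vee,\beta\rangle \pmod{pq}.
\end{align*}
As $q$ and $\bar q_\beta$ are powers of the odd prime $p$, the first congruence
implies $q \le \bar q_\beta$, and the second implies $\bar q_\beta \le q$. So
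they are equal, and both Cartan integers are congruent to $2$ modulo $p$. For
$\beta \ne \alpha$ one of them would lie in $\{-1,0,1\}$, which is impossible
as $p \ge 5$. Thus $\beta=\alpha$ and $\bar q_\alpha=q_\alpha$.

Since $\dim G/Q = n-r = |R^+\setminus R^+_{S^p}|$, we must have
$\bar q_\alpha=\infty$ for $\alpha \in S^p$. By \eqref{eq:wenzel}, the sum of
the weights of the cotangent space at $y$ is $-\kappa$, for every flag.

Let $\Omega'$ be an eigenvector among the forms of top degree on $Bx_0$, say of
weight $\chi'$. Then
$\ini(\Omega') = e^{\nu(\Omega')}\eta\wedge\bigwedge_i\dlog e^{\mu_i}$, where
$\eta$ is a $U$-invariant form of top degree on $Uy$ and so has weight
$-\kappa$. Hence $\nu(\Omega') = \chi'+\kappa \in \Mm$. The form
$\Omega \coloneqq \Omega'/f_{\chi'+\kappa}$ has weight $-\kappa$, and it is
unique up to a scalar as $K^B=k$. We have $\nu(\Omega)=0$ for every flag, in
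particular $\ord_{Z_1}\Omega=-1$. The valuation of any $G$-invariant prime
divisor occurs as $\ord_{Z_1}$ for some flag.
\end{proof}

\section{Discrepancies of Rees valuations}
\label{sec:rees}

We need a characterization of projective space among normal varieties in
arbitrary characteristic. Results of this kind, obtained from rational curves,
can be found in \cite{KK00}.

\begin{lemma}
\label{le:proj}
Let $\psi\colon V \to \PP^d$ with $d \ge 1$ be a finite surjective morphism
from a normal variety over an algebraically closed field, and let $L$ be the
pullback of a hyperplane. If $\deg\psi>1$, then $(K_V+dL)\cdot L^{d-1} \ge 0$.
\end{lemma}
\begin{proof}
First let $\psi$ be separable, and let $C$ be the preimage of a general line.
It is a generically reduced complete intersection in the smooth locus of $V$,
and it is irreducible by Bertini's theorem. Hence it is an integral curve, and
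\begin{align*}
(K_V+dL)\cdot C = 2p_a(C)-2+\deg\psi \ge 0.
\end{align*}

For inseparable $\psi$ we use induction on the degree. For a coherent sheaf
$\Em$ on the smooth locus of $V$, we set
$\delta(\Em) \coloneqq c_1(\Em)\cdot L^{d-1}/L^d$. For line bundles, this number
is unchanged by finite pullback. We have to show that
$\gamma(V) \coloneqq \delta(\omega_V)+d+1$ is at least $1$. Consider the exact
sequence
\begin{align*}
0 \to \Km \to \psi^*\Omega^1_{\PP^d} \to \Omega^1_V \to \Omega^1_{V/\PP^d} \to 0,
\end{align*}
let $s \ge 1$ be the rank of $\Km$, and let $\Tm$ be the dual of
$\Omega^1_{V/\PP^d}$. Torsion sheaves have $\delta \ge 0$, so that
\begin{align*}
\gamma(V) \ge -\delta(\Km)-\delta(\Tm).
\end{align*}
Let $V_1$ be the normalization of $\PP^d$ in $k(\PP^d)\,k(V)^p$. Then
$V \to V_1$ is the quotient by the foliation $\Tm$, and its relative canonical
sheaf is $(\det\Tm)^{p-1}$ (see~\cite{Ek87} or \cite[Section~2]{PW22}). Thus
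$\gamma(V) = \gamma(V_1)+(p-1)\delta(\Tm)$. Eliminating $\delta(\Tm)$, we obtain
\begin{align*}
p\,\gamma(V) \ge \gamma(V_1)-(p-1)\,\delta(\Km).
\end{align*}
From $\Km \subseteq \Om_V(-L)^{d+1}$ we get $\delta(\Km) \le -s$. If
$V_1 \to \PP^d$ is not an isomorphism, then $\gamma(V_1) \ge 1$ by induction,
and the claim follows.

Otherwise $\gamma(V_1)=0$, and as $2(p-1) \ge p$, it suffices to show
$\delta(\Km) \le -2$. Only the case $s=1$ remains. Then $k(V)$ arises by
adjoining the $p$-th root of a single $f \in k(\PP^d)$. In codimension one,
$\Km$ is the pullback of the saturated line subsheaf of $\Omega^1_{\PP^d}$
spanned by $df$. This subsheaf has degree at most $-2$ because
$H^0(\Omega^1_{\PP^d}(1))=0$.
\end{proof}

We also use the following three results. In (A) and (B), let $E$ be a prime
divisor with normalization $\tilde E$ on a normal variety $X'$, and let
$\Delta \ge 0$ be a $\Q$-divisor not containing $E$ such that
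$K_{X'}+E+\Delta$ is $\Q$-Cartier.
\begin{itemize}
\item[(A)] We have $(K_{X'}+E+\Delta)|_{\tilde E} \sim_\Q K_{\tilde E}+\Theta$,
where the different $\Theta$ is an effective $\Q$-divisor. If a component of
$\Delta$ with coefficient at least $1$ meets $E$ in a divisor of $E$, then some
coefficient of $\Theta$ is at least $1$ (see~\cite[Sections~3.3 and~4.1]{Ko13}).
\item[(B)] Let $\Delta=0$. If $p=0$ and $(\tilde E,\Theta)$ is klt, then $E$ is
normal and $(X',E)$ is plt near $E$ (see~\cite[Theorems~4.9 and~4.16]{Ko13}).
If $p>0$ and $(\tilde E,\Theta)$ is strongly $F$-regular, then $E$ is normal and
$(X',E)$ is purely $F$-regular near $E$ (see~\cite{Da15}). Both hypotheses hold
if $\tilde E$ is smooth and $\Theta$ has multiplicity less than $1$ at every
point, the second by Fedder's criterion.
\item[(C)] Let $V$ be a normal projective variety over the field
$F = H^0(V,\Om_V)$, and let $\bar V$ be the normalization of
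$(V_{\bar F})_{\mathrm{red}}$. Then $K_V|_{\bar V} \sim K_{\bar V}+C$ for an
effective integral divisor $C$, which can be chosen nonzero unless $V$ is
geometrically normal (see~\cite[Theorem~4.2]{Ta18}, applied to the regular
locus of $V$).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:rees}]
We may assume $d \coloneqq c-1 \ge 1$, and we shrink $X$ around the generic
point of $Y$ whenever convenient. In particular, $X$ is affine and $K_X=0$.
Let $\pi\colon X' \to X$ be the normalized blow-up of $Y$. The ideal of $Y$
generates $\Om_{X'}(L)$ with $L = -\sum_i b_iE_i$, which is $\pi$-ample and
globally generated. We may assume that every $E_i$ dominates $Y$. Set
$A_i \coloneqq A_X(\ord_{E_i})$, and let $E = E_0$ be a component for which
$\tau \coloneqq A_0/b_0$ is maximal. Then $\tau>d$, and
\begin{align*}
K_{X'}+E+\Delta = -\tau L, \qquad
\Delta \coloneqq \sum_{i \ne 0}(1+\tau b_i-A_i)E_i.
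\end{align*}
All coefficients of $\Delta$ are at least $1$.

We first determine $\tilde E$. Let $V$ be the generic fiber of $\tilde E \to Y$.
With the notation of (A) and (C), we have
\begin{align*}
K_{\bar V}+C+\Theta|_{\bar V} \sim_\Q -\tau L|_{\bar V}.
\end{align*}
Any $d+1$ general sections of $L|_V$ define a finite morphism
$V \to \PP^d_F$. As $\tau>d$, Lemma~\ref{le:proj} shows that
$\bar V \to \PP^d_{\bar F}$ is an isomorphism. Then
$\deg C+\deg\Theta|_{\bar V} = d+1-\tau<1$. Hence $C=0$, so that $V$ is
geometrically normal and $V \cong \PP^d_F$.

After shrinking, we have $\tilde E \cong \PP^d\times Y'$ with $Y'$ smooth and
finite over $Y$, and $\Theta$ restricts to a divisor of degree less than $1$ on
each fiber $\PP^d$. Thus $\Theta$ has multiplicity less than $1$ everywhere.
The fibers of $\pi$ are connected, and $\bigcup_i E_i$ is the support of a
Cartier divisor on a normal variety. If $\Delta$ were nonzero, one of its
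components would therefore meet $E$ in a divisor of $E$, by Grothendieck's
connectedness theorem \cite[XIII, Th\'eor\`eme~2.1]{SGA2}. This contradicts (A).
Hence $\Delta=0$ and $L=-bE$, where we now write $b \coloneqq b_0$ and
$A \coloneqq A_0$.

By (B), we have $E=\tilde E$, and $X'$ is klt or strongly $F$-regular near $E$.
As $E$ is $\Q$-Cartier, all the sheaves $\Om_{X'}(jE)$ are Cohen-Macaulay along
$E$ (see~\cite[Corollary~5.25]{KM98} and \cite[Corollary~3.3]{PS14}).
Consequently,
\begin{align*}
\Gm_j \coloneqq \Om_{X'}(-jE)/\Om_{X'}(-(j+1)E), \qquad j \in \Z,
\end{align*}
is a Cohen-Macaulay sheaf of rank one on the smooth variety $E$, i.e.~a line
bundle. Let $d_j$ be its degree on $\PP^d_F$. The multiplication map
$\Gm_j^{\otimes b} \to \Gm_{jb} = \Om_E(jL)$ is nonzero, so that $d_j \le j/b$.
Dualizing the presentation of $\Gm_j$ into $\omega_{X'} = \Om_{X'}((A-1)E)$
gives
\begin{align*}
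\Gm_j^{-1}\otimes\omega_E \cong \mathcal{E}xt^1_{X'}(\Gm_j,\omega_{X'})
\cong \Gm_{-A-j}.
\end{align*}
Hence $d_j = -c-d_{-A-j} \ge -c+(A+j)/b > j/b-1$, and so
$d_j = \lfloor j/b\rfloor$.

We now localize at the generic point of $Y$. For $j \ge 0$ we have
$R^1\pi_*\Gm_j=0$. Serre vanishing and descending induction give
$R^1\pi_*\Om_{X'}(-jE)=0$ for all $j \ge 0$. The ideals
$\mathfrak{a}_j \coloneqq \pi_*\Om_{X'}(-jE)$ of $\Om_{X,Y}$ therefore satisfy
\begin{align*}
\mathfrak{a}_j/\mathfrak{a}_{j+1} \cong H^0(\PP^d_F,\Om(\lfloor j/b\rfloor)).
\end{align*}
For $j=0$ this gives $F=k(Y)$. For $j=1$ it gives
$\mm = \mathfrak{a}_1 \ne \mathfrak{a}_2$, so that $b = \ord_E(\mm) = 1$. Thus
$\bigoplus_j\mathfrak{a}_j/\mathfrak{a}_{j+1}$ is a polynomial ring in $c$
variables over $k(Y)$. As normalization is finite, we have
$\mathfrak{a}_j \subseteq \mm^2$ for large $j$. It follows that $\mm$ is
generated by $c$ elements.
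\end{proof}

\section{Proof of Theorem~\ref{th}}
\label{sec:proof}

The case $X=G/H$ is trivial, so let $c \ge 1$. By
Proposition~\ref{pr:local}(3), condition (1) is necessary, and we assume it
from now on. By Proposition~\ref{pr:local}(2), the $B$-invariant prime divisors
containing $Y$ can be numbered $D_1,\dots,D_l$ such that $\rho(D_i)=u_i$. Choose
$\lambda_i \in \Mm$ with $\langle u_j,\lambda_i\rangle=\delta_{ij}$, and set
$f_i \coloneqq f_{\lambda_i}$. For $a' \in \Pi$ we write
$v_{a'} \coloneqq \sum_i a'_iu_i \in \Vm\cap\Cm^\circ$.

According to Proposition~\ref{pr:form}, the form
$f_1^{m_1}\cdots f_l^{m_l}\Omega$ generates the canonical sheaf at the generic
point of $Y$, and $\Omega$ has a simple pole along the divisor corresponding to
$v_{a'}$. Together with Proposition~\ref{pr:local}(1), this yields
\begin{align}
\label{eq:values}
A_X(v_{a'}) = m_1a'_1+\dots+m_la'_l, \qquad
v_{a'}(\mm) = \min\{a'_1,\dots,a'_l\}.
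\end{align}

\begin{lemma}
\label{le:lex}
Let $a$ be the lexicographically smallest point of $\Pi$. Then $v_a$ is a
positive multiple of a Rees valuation of $\mm$, and $v_a(\mm)=1$.
\end{lemma}
\begin{proof}
The polyhedron $\Pi$ is nonempty, as $\Cm^\circ$ meets $\Vm$, and it lies in the
positive orthant. Hence there are positive integers $n_1,\dots,n_l$ such that
$a$ is the only point of $\Pi$ at which $\sum_i n_ia'_i$ is minimal. Set
$f \coloneqq f_1^{n_1}\cdots f_l^{n_l}$, so that this sum is $v_{a'}(f)$.

The connected group $G$ acts on the normalized blow-up of $Y$ and preserves
each component of its exceptional divisor $\sum_j b_jE_j$. By
\eqref{eq:values}, each $\ord_{E_j}/b_j$ is thus of the form $v_{a^j}$ with
$a^j \in \Pi$. Set $s \coloneqq \min_j v_{a^j}(f)$. The $\Q$-Cartier divisor
$\operatorname{div}(f)-s\sum_j b_jE_j$ is effective over a neighborhood of the
generic point of $Y$, so that $v_a(f) \ge s\,v_a(\mm) \ge s$. By the choice of
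$f$, we have $a=a^j$ for some $j$.
\end{proof}

If condition (2) holds, then $\Om_{X,Y}$ is regular by Lemma~\ref{le:lex},
\eqref{eq:values}, and Theorem~\ref{th:rees}. The singular locus of $X$ is
closed, $G$-invariant, and does not contain the only closed orbit, so that it is
empty. Conversely, if $X$ is smooth, the only Rees valuation of $\mm$ is the
order of vanishing along $Y$, which has log discrepancy $c$. By
Lemma~\ref{le:lex} it is equal to $v_a$, and \eqref{eq:values} gives
$m_1a_1+\dots+m_la_l=c$. \qed

\begin{remark}
The assumption $p \ne 3$ has entered only through Proposition~\ref{pr:form}.
For $p=3$, the same proof shows that $X$ is smooth if and only if (1) holds and
$A_X(v_a)>c-1$. Example~\ref{ex:three} shows that the linear formula
\eqref{eq:values} for $A_X$ is then no longer available. For $p=2$,
Theorem~\ref{th:rees} remains valid, but we do not have a combinatorial
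criterion.
\end{remark}

\begin{thebibliography}{GHP26}

\bibitem[Br91]{Br91}
M.~Brion, \emph{Sur la g\'eom\'etrie des vari\'et\'es sph\'eriques},
Comment. Math. Helv. \textbf{66} (1991).

\bibitem[Br97]{Br97}
M.~Brion, \emph{Curves and divisors in spherical varieties}, Algebraic groups
and Lie groups, Cambridge Univ. Press, 1997.

\bibitem[BMSZ]{BMSZ}
M.~Brown, J.~McKernan, R.~Svaldi, and H.~Zong, \emph{A geometric
characterization of toric varieties}, Duke Math. J. \textbf{167} (2018).

\bibitem[Ca01]{Ca01}
R.~Camus, \emph{Vari\'et\'es sph\'eriques affines lisses}, thesis, Grenoble,
2001.

\bibitem[Da15]{Da15}
O.~Das, \emph{On strongly $F$-regular inversion of adjunction},
J. Algebra \textbf{434} (2015).

\bibitem[Ek87]{Ek87}
T.~Ekedahl, \emph{Foliations and inseparable morphisms}, Algebraic geometry,
Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, 1987.

\bibitem[Ga15]{Ga15}
G.~Gagliardi, \emph{A combinatorial smoothness criterion for spherical
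varieties}, Manuscripta Math. \textbf{146} (2015), arXiv:1307.7702.

\bibitem[GH15]{GH15}
G.~Gagliardi and J.~Hofscheier, \emph{Gorenstein spherical Fano varieties},
Geom. Dedicata \textbf{178} (2015).

\bibitem[GH17]{GH17}
G.~Gagliardi and J.~Hofscheier, \emph{The generalized Mukai conjecture for
symmetric varieties}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem[GHP25]{GHP25}
G.~Gagliardi, J.~Hofscheier, and H.~Pearson, \emph{The generalised Mukai
conjecture for spherical varieties}, arXiv:2502.21155.

\bibitem[GHP26]{GHP26}
G.~Gagliardi, J.~Hofscheier, and H.~Pearson, \emph{Toricness and smoothness
criteria for spherical varieties}, arXiv:2601.06376.

\bibitem[HL93]{HL93}
W.~Haboush and N.~Lauritzen, \emph{Varieties of unseparated flags},
Contemp. Math. \textbf{153} (1993).

\bibitem[KK00]{KK00}
Y.~Kachi and J.~Koll\'ar, \emph{Characterizations of $\PP^n$ in arbitrary
characteristic}, Asian J. Math. \textbf{4} (2000).

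\bibitem[Kn91]{Kn91}
F.~Knop, \emph{The Luna-Vust theory of spherical embeddings}, Proceedings of
the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991.

\bibitem[Kn14]{Kn14}
F.~Knop, \emph{Localization of spherical varieties}, Algebra Number Theory
\textbf{8} (2014), arXiv:1303.2561.

\bibitem[Ko13]{Ko13}
J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

\bibitem[PS14]{PS14}
Zs.~Patakfalvi and K.~Schwede, \emph{Depth of $F$-singularities and base change
of relative canonical sheaves}, J. Inst. Math. Jussieu \textbf{13} (2014).

\bibitem[PW22]{PW22}
Zs.~Patakfalvi and J.~Waldron, \emph{Singularities of general fibers and the
LMMP}, Amer. J. Math. \textbf{144} (2022).

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
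th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[TW04]{TW04}
S.~Takagi and K.-i.~Watanabe, \emph{On $F$-pure thresholds},
J. Algebra \textbf{282} (2004).

\bibitem[Ta18]{Ta18}
H.~Tanaka, \emph{Behavior of canonical divisors under purely inseparable base
changes}, J. Reine Angew. Math. \textbf{744} (2018).

\bibitem[Tg18]{Tg18}
R.~Tange, \emph{Embeddings of spherical homogeneous spaces in characteristic
$p$}, Math. Z. \textbf{288} (2018), arXiv:1603.04705.

\bibitem[Ti11]{Ti11}
D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings},
Springer, 2011.

\bibitem[We93]{We93}
C.~Wenzel, \emph{Classification of all parabolic subgroup-schemes of a
reductive linear algebraic group over an algebraically closed field},
Trans. Amer. Math. Soc. \textbf{337} (1993).

\end{thebibliography}

\end{document}
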